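\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\large #1}\ }
\newcommand{\sub}[1]{\medskip\noindent\underline{#1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf THE QUANTUM ANTI-ZENO PARADOX\\[2mm] FOR STATES OF FINITE ENERGY}\\[8mm]
Abstract
\end{center}

We prove that frequent measurement of a moving projector $E(s)=U(s)EU^\dagger(s)$
drags the state along with probability tending to one, for any Hamiltonian bounded
below. We assume only that states of finite energy are dense in the range of $E$ and
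are transported regularly by $U$. The convergence is in measure with respect to the
duration $T$ of the experiment. It cannot in general be made pointwise: we construct
$H\ge0$ and a fixed $E$ for which the survival probability after $n$ equally spaced
measurements has lower limit zero, for every initial state and every $T\ge1$. This
disproves a published form of the Zeno product formula. For a particle watched in a
smooth moving region we prove convergence for every $T$, and find that the escape
probability is of exact order $n^{-1/2}$.

\head{1. \underline{Introduction}.}
A projector that is measured often enough acts as a constraint on the motion. Misra
and Sudarshan$^1$ named this the Zeno paradox when the projector is fixed. Von Neumann,
and later Aharonov and Vardi$^2$, saw that a changing projector can steer a state. For
which Hamiltonians and which projectors are these statements theorems?

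Balachandran and Roy$^3$ treated a moving projector of arbitrary rank. They derived a
differential equation for the propagator and showed that all the measurements succeed
with probability one, which they called the anti-Zeno paradox. They assumed weak
analyticity of the Heisenberg projector. This forces smoothness in operator norm, and
so excludes even the observation of a particle in a fixed interval. Later
time-dependent Zeno theorems$^4$ allow open systems but have bounded generators. The
quantitative theorems for unbounded generators$^5$ require the generator to couple the
measured subspace boundedly to its complement, and the optimal error after $n$
measurements is then of order $1/n$. Corrections at finite time step for smoothly
moving projectors are computed in Ref.~6.

A different line of work assumes only that $H\ge0$ and that $H^{1/2}E$ is densely
defined, but keeps the projector fixed during the experiment. Let $H_E$ be the operator
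of the form $\|H^{1/2}E\psi\|^2$. Exner and Ichinose$^7$ proved that
\begin{equation}\label{EI}
(Ee^{-iTH/n}E)^n\psi\longrightarrow e^{-iTH_E}E\psi
\end{equation}
in $L^2_{\rm loc}$ with respect to $T$. (They allow $E$ to depend on $n$, but not to
change from one measurement to the next.) Theorem 1.1 of their later paper$^8$ asserts
that (\ref{EI}) holds in norm at every $T$. The counterexamples of Matolcsi and
Shvidkoy$^9$ violate either semiboundedness or the density hypothesis. For position
measurements the Dirichlet limit was obtained by a stationary phase argument in
Ref.~10, and an approximate equivalence with absorbing potentials is studied in Ref.~11.

Here we prove three results. Theorem 1 is an anti-Zeno theorem under finite energy
hypotheses, for arbitrary measurement times. It contains the result of Ref.~3 and the
formula (\ref{EI}) of Ref.~7. Theorem 2 shows that its mode of convergence cannot be
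improved to convergence at every $T$, or even at almost every $T$. In particular,
Theorem 1.1 of Ref.~8 is false as stated. Theorem 3 gives convergence at every $T$,
with the exact order of the escape probability, for a particle between moving walls.
We know of no earlier proof of this rate even for walls at rest.

\head{2. \underline{Formulation of the Problem}.}
Let $H$ be self-adjoint and bounded below on a separable Hilbert space $\HH$. Inner
products are antilinear in the first argument. Let $E$ be an orthogonal projector with
range $\KK$, and let
\[
E(s)=U(s)EU^\dagger(s),\qquad 0\le s\le1,
\]
where $U$ is unitary and strongly continuous, with $U(0)=1$. Take a partition
$P:0=s_0<\dots<s_n=1$, with steps $\delta_j=s_j-s_{j-1}$ and mesh $|P|=\max\delta_j$.
In an experiment of duration $T$, the projector $E(s_j)$ is measured at time $Ts_j$.
For $\re z\ge0$ put
\begin{equation}\label{K}
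K_P(z)=E(s_n)e^{-z\delta_nH}\cdots E(s_1)e^{-z\delta_1H}E .
\end{equation}
If the initial density operator obeys $E\rho E=\rho$, the probability that all the
outcomes equal $1$ is
\[
p_P(T)={\rm Tr}\,K_P(iT)\,\rho\,K_P(iT)^\dagger .
\]
We write $p_n$ for $p_P$ when the $n$ steps are equal.

\sub{Finite Energy Hypotheses.}
A constant added to $H$ changes $K_P(iT)$ only by a phase, so in Sections 2--4 we take
$H\ge1$. Let
\[
\VV=D(H^{1/2}),\quad h(v,u)=\la H^{1/2}v,H^{1/2}u\ra,\quad \|u\|_1^2=h(u,u),\quad
\VV_0=\VV\cap\KK .
\]
We assume the following.
\begin{enumerate}
\item[(A1)] $\VV_0$ is dense in $\KK$.
\item[(A2)] $U(s)\VV_0=\VV\cap\Ran E(s)$. For $v\in\VV_0$, the path $U(s)v$ is
continuous in $\VV$ and $C^1$ in $\HH$, with
$C^{-1}\|v\|_1\le\|U(s)v\|_1\le C\|v\|_1$ and $\|\dot U(s)v\|\le C\|v\|_1$.
\item[(A3)] The forms
\[
h_s(v,u)=h(U(s)v,U(s)u),\qquad b_s(v,u)=-i\la U(s)v,\dot U(s)u\ra
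\]
are Lipschitz in $s$, in the norm of bounded forms on $(\VV_0,\|\cdot\|_1)$.
\end{enumerate}
Differentiating $\la Uv,Uu\ra=\la v,u\ra$ shows that $b_s$ is Hermitian. When $U=1$,
only (A1) remains, and it is the hypothesis of Refs.~7 and 8.

For example, let $H=-\Delta+V$ on $L^2(\mathbb R^d)$ with $V$ real, smooth and bounded.
Let $E$ be the indicator function of any open set. Let $U(s)$ be the unitary change of
variables given by the flow of a smooth, compactly supported, time-dependent vector
field. Then $\VV$ is the Sobolev space $H^1$, and $U^\dagger HU$ and $U^\dagger\dot U$
are differential operators of orders two and one with smooth coefficients. So
(A1)--(A3) hold. Yet $\|E(s)-E(s')\|=1$ whenever the two projectors differ.

\head{3. \underline{Differential Equation and Its Solution}.}
The products $EU^\dagger HUE$ need not define a self-adjoint operator, so we write the
equation of motion with forms. For $z=\epsilon+iT$, with $T>0$ and $0\le\epsilon\le1$,
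consider
\begin{equation}\label{eq}
\frac{d}{ds}\la v,u\ra+z\,h_s(v,u)+i\,b_s(v,u)=0\quad\hbox{for all }v\in\VV_0,
\qquad u(0)=\psi_0 .
\end{equation}
At $z=iT$ this is the Schr\"odinger equation for $U(s)u(s)$, tested against the vectors
of finite energy in $\Ran E(s)$. Its solvability in that case is classical$^{12}$. We
need an estimate that is uniform as $\epsilon\to0$.

\medskip\noindent{\bf Lemma 1.} {\it For $\psi_0\in\VV_0$, Eq.~(\ref{eq}) has a unique
solution $u_z\in L^2(0,1;\VV_0)$. It is continuous in $\KK$, and
\[
\|u_{iT}(s)\|=\|\psi_0\|,\qquad
\|u_{\epsilon+iT}(s)-u_{iT}(s)\|^2\le C_T\,\epsilon\,\|\psi_0\|_1^2 .
\]}

\noindent{\it Proof.} We use the Lions--Magenes lemma$^{13}$: if $u\in L^2(0,1;\VV_0)$
and $\dot u\in L^2(0,1;\VV_0^*)$, then $u$ is continuous in $\KK$ and
$d\|u\|^2/ds=2\re\la u,\dot u\ra$. For a solution of (\ref{eq}) it gives
$d\|u\|^2/ds=-2\epsilon h_s(u,u)$. This proves uniqueness, and conservation of the norm
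when $\epsilon=0$.

For existence, restrict (\ref{eq}) to a finite-dimensional subspace of $\VV_0$
containing $\psi_0$. Let $A$ and $B$ be the Hermitian matrices of $h_s$ and $b_s$ there.
By (A2), $\|Bu\|\le C\|u\|_1$. Hence for large $\kappa$ the matrix $G=TA+B+\kappa$ has
$\la u,Gu\ra$ comparable to $\|u\|_1^2$, uniformly in $s$ and in the subspace. The
restricted equation is $\dot u=-\epsilon Au-i(G-\kappa)u$, so
\[
\frac d{ds}\la u,Gu\ra=\la u,\dot Gu\ra-2\epsilon\,\re\la Gu,Au\ra .
\]
The first term is at most $C_T\|u\|_1^2$ by (A3). For the second,
\[
-\re\la Gu,Au\ra=-T\|Au\|^2-\re\la(B+\kappa)u,Au\ra
\le\frac{\|(B+\kappa)u\|^2}{4T}\le C_T\|u\|_1^2 .
\]
Gronwall's inequality gives $\|u(s)\|_1\le C_T\|\psi_0\|_1$, uniformly in $\epsilon$.
Let the subspaces increase, with union dense in $\VV_0$. A weak-$*$ limit in
$L^\infty(0,1;\VV_0)$ solves (\ref{eq}) and obeys the same bound. Finally,
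$w=u_z-u_{iT}$ satisfies
\[
\frac d{ds}\|w\|^2=-2\epsilon\,\re h_s(w,u_z)\le C_T\,\epsilon\,\|\psi_0\|_1^2 .
\]
This proves the last estimate. \qed

By (A1), the map $\psi_0\mapsto u_{iT}(s)$ extends to an isometry $W_T(s)$ of $\KK$. It
is unitary, since for $\epsilon=0$ the same argument solves the equation backwards.

\head{4. \underline{Quantum Anti-Zeno Theorem}.}
For a fixed projector, the known route to (\ref{EI}) is to damp the evolution and then
return to real time by the Poisson integral. The idea goes back to Feldman and
Friedman$^{14}$ and is used in Ref.~7. There the damped problem is solved through
resolvents and Chernoff's theorem, which treat powers of a single operator. We replace
them by an energy estimate for the product (\ref{K}) itself.

\medskip\noindent{\bf Lemma 2.} {\it Let $\psi_0\in\VV_0$ and $z=\epsilon+iT$, with
$T>0$ and $0<\epsilon\le1$. Then $K_P(z)\psi_0\to U(1)u_z(1)$ weakly as $|P|\to0$.}

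\medskip\noindent{\it Proof.} Put $\phi_0=\psi_0$ and
$\phi_j=E(s_j)e^{-z\delta_jH}\phi_{j-1}$. On $[s_{j-1},s_j)$ put
$\phi(s)=e^{-z(s-s_{j-1})H}\phi_{j-1}$. Between measurements
$d\|\phi\|^2/ds=-2\epsilon\|\phi\|_1^2$, and a measurement cannot increase the norm.
Therefore
\[
2\epsilon\int_0^1\|\phi(s)\|_1^2\,ds\le\|\psi_0\|^2 .
\]
Any sequence of partitions with $|P|\to0$ thus has a subsequence along which
$\phi\to\chi$ weakly in $L^2(0,1;\VV)$ and $\phi_n\to\chi_1\in\Ran E(1)$ weakly in $\HH$.

Let $Q(s)=1-E(s)$ and $w\in\HH$. For $s\in[s_{j-1},s_j)$,
\[
|\la Q(s)w,\phi(s)\ra|\le
\|E(s_{j-1})e^{-\bar z(s-s_{j-1})H}Q(s)w\|\,\|\psi_0\| .
\]
The right side is bounded, and tends to zero for each $s$ by strong continuity. So
$Q(s)\chi(s)=0$ almost everywhere. By (A2), $\chi=Uu$ with $u\in L^2(0,1;\VV_0)$.

Now take $\zeta(s)=f(s)U(s)v$, with $v\in\VV_0$ and $f$ real and $C^1$. Since
$\zeta(s_j)\in\Ran E(s_j)$, the function $\la\zeta,\phi\ra$ does not jump at the
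measurements. Hence
\[
\la\zeta(1),\phi_n\ra-\la\zeta(0),\psi_0\ra
=\int_0^1\big[\la\dot\zeta,\phi\ra-z\,h(\zeta,\phi)\big]\,ds .
\]
Pass to the limit, using $\la\dot Uv,Uu\ra=-ib_s(v,u)$:
\[
f(1)\la U(1)v,\chi_1\ra-f(0)\la v,\psi_0\ra
=\int_0^1\big[\dot f\la v,u\ra-f\,(z h_s+ib_s)(v,u)\big]\,ds .
\]
Thus $u$ solves (\ref{eq}) and $\chi_1=U(1)u(1)$. By Lemma 1 the limit does not depend
on the subsequence. \qed

\noindent{\bf Theorem 1.} {\it Assume (A1)--(A3). For every $\psi_0\in\KK$ and every
probability density $w$ on $(0,\infty)$,
\begin{equation}\label{main}
\lim_{|P|\to0}\int_0^\infty\|K_P(iT)\psi_0-U(1)W_T(1)\psi_0\|^2\,w(T)\,dT=0 .
\end{equation}
For every density operator with $E\rho E=\rho$, we have $\int p_P(T)w(T)\,dT\to1$.}

\medskip\noindent{\it Proof.} All the operators are contractions, so we may take
$\psi_0\in\VV_0$. The function $K_P(z)\psi_0$ is bounded and continuous for
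$\re z\ge0$, and holomorphic for $\re z>0$. It is therefore the Poisson integral of
$g_P(T)=K_P(iT)\psi_0$.

Let $d\mu=dT/(1+T^2)$. Given a sequence of partitions with $|P|\to0$, take a subsequence
along which $g_P\to g$ weakly in $L^2(\mathbb R,\mu;\HH)$. For fixed $z$ the Poisson
kernel is a bounded function times $1/(1+T^2)$. By Lemma 2, the Poisson integral of $g$
at $z=\epsilon+iT$ is then $U(1)u_z(1)$, for $T>0$ and $0<\epsilon\le1$.

Let $\epsilon\to0$. Fatou's theorem on boundary values, applied to each component in an
orthonormal basis, and Lemma 1 give $g(T)=U(1)W_T(1)\psi_0$ for almost every $T>0$. For
these $T$ we have $\|g_P(T)\|\le\|\psi_0\|=\|g(T)\|$. Consequently
\[
\int_0^\infty\|g_P-g\|^2d\mu\le2\,\re\int_0^\infty\la g,g-g_P\ra\,d\mu\longrightarrow0 .
\]
The limit on $T>0$ is independent of the subsequence. So $g_P\to g$ in $\mu$-measure on
$(0,\infty)$, and bounded convergence gives (\ref{main}). For the last assertion,
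expand $\rho$ in its eigenvectors, which lie in $\KK$. \qed

The density $w$ may be arbitrarily narrow. Thus any continuously distributed
uncertainty in the duration, however small, is enough for the state to follow $E(s)$
with probability tending to one.

\head{5. \underline{Failure at a Fixed Duration}.}
The average over $T$ is necessary, even when $U=1$.

\medskip\noindent{\bf Theorem 2.} {\it There are an operator $H\ge0$ on a separable
Hilbert space, a projector $E\ne0$, and integers $N_1<N_2<\cdots$ with the following
properties.
\begin{enumerate}
\item[(i)] The vectors of $\Ran E$ that are finite linear combinations of eigenvectors
of $H$ are dense in $\Ran E$. In particular (A1) holds.
\item[(ii)] For every $T\ge1$ and every $\psi$, we have $(Ee^{-iTH/n}E)^n\psi\to0$ along
the sequence $n=\lceil TN_k\rceil$.
\end{enumerate}}

The reason is that measurements with spacing $\tau$ see energies only modulo $2\pi/\tau$.
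Weakly occupied high levels can then imitate negative or imaginary energies. We arrange
for them to imitate a translation that carries every state out of a unit interval.

\sub{Levels and Weights.}
Work first in $L^2(0,1)$. By a {\it level} we mean a pair $(\lambda_\alpha,A_\alpha)$,
where $\lambda_\alpha>0$ and the weight $A_\alpha\ge0$ is a bounded operator. Take a
finite or countable family of levels, indexed by $\alpha\ge1$, with
$\sum\|A_\alpha\|\le1$. Put $\lambda_0=0$ and $A_0=1-\sum_{\alpha\ge1}A_\alpha\ge0$.
Following Naimark's dilation, define
\[
\HH=\bigoplus_{\alpha\ge0}L^2(0,1),\qquad H=\bigoplus_{\alpha\ge0}\lambda_\alpha,\qquad
Jv=(A_\alpha^{1/2}v)_{\alpha\ge0},\qquad E=JJ^\dagger .
\]
Then $J$ is an isometry, and $(Ee^{-i\tau H}E)^n=JF(\tau)^nJ^\dagger$, where
\begin{equation}\label{F}
F(\tau)=J^\dagger e^{-i\tau H}J=1+\sum_{\alpha\ge1}(e^{-i\tau\lambda_\alpha}-1)A_\alpha .
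\end{equation}
In particular $F(\tau)$ is a contraction.

Let $L=-i\,d/dx$ on the domain $\{u\in H^1(0,1):u(0)=0\}$, and let
$\mathcal D=C_c^\infty(0,1)$. Integration by parts gives
\begin{equation}\label{L}
{\rm Im}\,\la u,Lu\ra=-\tfrac12|u(1)|^2,\qquad
\la v,Lu\ra=\la Lv,u\ra\qquad(u\in D(L),\ v\in\mathcal D).
\end{equation}
Fix a sequence $w_k\in\mathcal D$ that is dense in $L^2(0,1)$.

\medskip\noindent{\it Proof of Theorem 2.} We proceed in stages. Before stage $k$ we have
finitely many levels, vectors $v_1,\dots,v_{k-1}\in\mathcal D$, and a number $\eta_k>0$.
The bounded operator $B=\sum\lambda_\alpha A_\alpha$ satisfies
\begin{equation}\label{inv}
Bv_i=Lv_i\qquad(i<k).
\end{equation}
We start with no levels and $\eta_1=1/2$. Stage $k$ adds one vector and four levels. Each
new weight has norm at most $\eta_k/4$ and annihilates $v_1,\dots,v_{k-1}$.

{\it Step 1: the new vector.} Fix $\chi\in\mathcal D$ of norm one and put
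$v_k=w_k+k^{-1}e^{i\xi x}\chi$. As $\xi\to+\infty$,
\[
c=\la v_k,(L-B)v_k\ra=\xi/k^2+O(1).
\]
Choose $\xi$ so that $c>0$. With $g=(L-B)v_k$, put $B'=B+|g\ra\la g|/c$. (This is the
symmetric rank-one update familiar from quasi-Newton methods.) By (\ref{L}) and
(\ref{inv}), $\la g,v_i\ra=0$ for $i<k$. Also $\la g,v_k\ra=c$. Hence $B'v_i=Lv_i$ for all
$i\le k$. Add the level $(\lambda,(B'-B)/\lambda)$, with $\lambda$ so large that the
weight has norm at most $\eta_k/4$.

{\it Step 2: a bounded absorbing generator.} For $i\le k$ and $0\le t\le1$, let $v_i(t)$
be the function $v_i(x-t)$ restricted to $0<x<1$. This path is $C^1$ in $L^2$ and
continuous in the graph norm of $L$. It obeys $\dot v_i=-iLv_i$ and $v_i(1)=0$. On a
fine enough grid of times, its piecewise linear interpolant $\tilde v_i$ satisfies
$\|d\tilde v_i/dt+iL\tilde v_i\|\le1/k$ between grid points.

Let $\Pi$ be the orthogonal projector onto the span of all these grid values and the
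vectors $Lv_i$, $i\le k$. This is a finite-dimensional subspace of $D(L)$. Put
$L_k=\Pi L\Pi$. By (\ref{L}), $e^{-itL_k}$ is a contraction for $t\ge0$, and
$L_kv_i=L_k^\dagger v_i=Lv_i$. Since
$d\tilde v_i/dt+iL_k\tilde v_i=\Pi(d\tilde v_i/dt+iL\tilde v_i)$ and $\tilde v_i(1)=0$,
Duhamel's formula gives $\|e^{-iL_k}v_i\|\le1/k$. Therefore
\begin{equation}\label{abs}
\|e^{-iTL_k}v_i\|\le1/k\qquad(i\le k,\ T\ge1).
\end{equation}
Write $L_k=B'+X-iY$ with $X,Y$ self-adjoint. Then $Y\ge0$, and $Xv_i=Yv_i=0$ for $i\le k$.
The positive and negative parts $X_\pm$ of $X=X_+-X_-$ also annihilate these vectors.

{\it Step 3: the resonant levels.} For $M>0$ and an integer $N>M$, add the levels
\[
(2\pi N+M,\ X_+/M),\qquad(2\pi N-M,\ X_-/M),\qquad(\pi N,\ Y/2N).
\]
Their weights annihilate $v_1,\dots,v_k$, so (\ref{inv}) holds for the next stage. Let
$F_k$ be the sum (\ref{F}) over the levels chosen so far.

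For $1\le T\le k$ put $n=\lceil TN\rceil$ and $\tau=T/n\le1/N$. Then
$N\tau=1-\vartheta\tau$, where $\vartheta=(n-TN)/T\in[0,1)$. Hence
\[
e^{-i\tau(2\pi N\pm M)}-1=-i\tau(\pm M-2\pi\vartheta)+O(\tau^2),\qquad
\frac{e^{-i\tau\pi N}-1}{2N}=-\tau+O(\tau^2).
\]
All the other levels together contribute $-i\tau B'+O(\tau^2)$. The constants may depend
on $M$ and on earlier choices, but not on $N$ or $T$. Summing,
\[
F_k(\tau)=1-i\tau L_k+\frac{2\pi i\vartheta\tau}{M}\,(X_++X_-)+O(\tau^2).
\]
Choose first $M$ and then $N=N_k$ so large that the three weights have norm at most
$\eta_k/4$ and $N_k$ exceeds its predecessors. Both $F_k(\tau)$ and $e^{-i\tau L_k}$ are
then contractions, and telescoping gives
\begin{equation}\label{tel}
\|F_k(\tau)^n-e^{-iTL_k}\|\le\frac{2\pi k\|X\|}{M}+\frac{C_M\,k}{N_k}\le\frac1k ,
\end{equation}
where the last inequality holds if $M$ and then $N_k$ were taken large enough. Finally
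put $\eta_{k+1}=\min\{\eta_k/2,\ 1/(4k^2N_k)\}$. This ends stage $k$.

{\it Step 4: the limit.} The complete family has $\sum\|A_\alpha\|\le\sum\eta_k\le1$. The
$v_k$ are dense, because $\|v_k-w_k\|=1/k$. Each $Jv_k$ has only finitely many nonzero
components. This proves (i).

The levels added after stage $k$ have total weight at most $2\eta_{k+1}$ in norm. So
$\|F(\tau)-F_k(\tau)\|\le1/(k^2N_k)$ for every $\tau$. For $1\le T\le k$ and
$n=\lceil TN_k\rceil\le kN_k$, this bound together with (\ref{abs}) and (\ref{tel}) yields
\[
\|F(T/n)^nv_i\|\le\frac{2\|v_i\|+1}{k}\qquad(i\le k).
\]
Let $k\to\infty$. Density of the $v_i$ and contractivity give (ii). \qed

In this example every initial state has $\liminf p_n(T)=0$ for all $T\ge1$. By Theorem 1
it also has $\limsup p_n(T)=1$ for almost all $T$. The two statements are compatible
because the set of resonant durations changes with $n$.

\head{6. \underline{Moving Walls}.}
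For position measurements the resonances are harmless. Take the example of Section 2,
with an initial region $\Omega_0$ that is bounded and has a smooth boundary. Fix $T>0$
and use the physical time $t=Ts$. Let $\Omega_t$ be the region at time $t$, and $\nu$
its outward normal. Put
\[
\tau=T/n,\qquad t_j=j\tau,\qquad E_j=1_{\Omega_{t_j}},\qquad Q_j=1-E_j .
\]
For a unit vector $\psi_0\in L^2(\Omega_0)$, let $\phi_0=\psi_0$ and
\[
\phi_j=E_je^{-i\tau H}\phi_{j-1},\qquad q_j=Q_je^{-i\tau H}\phi_{j-1},
\qquad\hbox{so that}\quad 1-p_n=\sum_{j=1}^n\|q_j\|^2 .
\]
Write $\Sc=\partial_t-i\Delta+iV$. The function $\psi(t)=U(t/T)W_T(t/T)\psi_0$ solves
$\Sc\psi=0$ in $\Omega_t$ with Dirichlet boundary conditions, and is zero outside
$\Omega_t$. We call a function {\it smooth up to the wall} if it is $C^\infty$ on the
closure of $\{(t,x):0\le t\le T,\ x\in\Omega_t\}$.

\medskip\noindent{\bf Theorem 3.} {\it
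(a) For every $T>0$ and every unit vector $\psi_0\in L^2(\Omega_0)$,
\[
\max_{j\le n}\|\phi_j-\psi(t_j)\|\to0,\qquad p_n(T)\to1 .
\]
(b) If $\psi$ is smooth up to the wall, then
\[
\max_{j\le n}\|\phi_j-\psi(t_j)\|\le Cn^{-1/4},\qquad 1-p_n(T)\le Cn^{-1/2}.
\]
(c) If in addition $\partial_\nu\psi_0$ is not identically zero on $\partial\Omega_0$,
there is $c>0$ such that $1-p_n(T)\ge cn^{-1/2}$ for all large $n$.}

\medskip
For instance, (b) and (c) apply when $V=0$, the box moves at constant velocity, and
$\psi$ is a boosted Dirichlet eigenfunction.

The difficulty is the kink of $\psi$ at the wall. We round it off in a layer of width
$\sqrt\tau$, with a profile whose part inside the wall is exactly restored after one
period.

\sub{The Boundary Layer.}

\medskip\noindent{\bf Lemma 3.} {\it There is a smooth function $R(\theta,y)$ on
$[0,1]\times\mathbb R$ such that
\[
R_\theta=iR_{yy},\qquad R(1,y)=R(0,y)\quad\hbox{for }y>0 .
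\]
The functions $R-y_+$, $R_y-1_{y>0}$ and $R_{yy}$ decay faster than any power of $|y|$,
uniformly in $\theta$. Here $y_+=\max(y,0)$.}

\medskip\noindent{\it Proof.} The nonzero real roots of $e^{-ik^2}=1$ are
$k_m={\rm sgn}(m)\sqrt{2\pi|m|}$, $m\ne0$. Put
\[
\beta(k)=\prod_{m\ne0}\beta_m(k),\qquad\beta_m(k)=\frac{k-k_m}{k-k_m+im^{-2}} .
\]
The product converges locally uniformly near the closed upper half-plane. There
$|\beta|\le1$, and $\beta(0)\ne0$.

For real $k$ and $l\ge1$ we have $|\beta_m^{(l)}(k)|\le l!\,m^{-2}$ if $|k-k_m|\ge1$. For
the remaining $m$ we have $|\beta_m^{(l)}(k)|\le l!\,m^{2l}$ and $|m|\le(|k|+1)^2$. So
$\sum_m|\beta_m^{(l)}(k)|$ is polynomially bounded. By Leibniz's rule and
$|\beta_m|\le1$, so is every derivative of $\beta$.

Use the convention $\hat\gamma(k)=\int e^{-iky}\gamma(y)\,dy$. For
$\gamma\in C_c^\infty(-\infty,0)$ define
\[
\hat\varrho(k)=\frac{k^2\beta(k)\hat\gamma(k)}{e^{-ik^2}-1}.
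\]
The numerator is a Schwartz function that cancels all the real zeros of the denominator.
For $|k|\ge1$, in the variable $\omega=k^2$, the denominator is periodic with simple
zeros. It follows that $\hat\varrho$ is a Schwartz function. The numbers
$\hat\gamma(0)$ and $\hat\gamma'(0)$ can be prescribed freely, and we choose them so
that $\hat\varrho(0)=1$ and $\hat\varrho'(0)=0$.

Let $\hat\varrho_\theta=e^{-i\theta k^2}\hat\varrho$. Then $\int\varrho_\theta=1$ and
$\int y\varrho_\theta=0$ for every $\theta$. The difference
$\hat\varrho_1-\hat\varrho_0=k^2\beta\hat\gamma$ lies in the Hardy space of the upper
half-plane. By the Paley--Wiener theorem, $\varrho_1=\varrho_0$ on $y>0$. Set
\[
R(\theta,y)=\int(y-y')_+\,\varrho_\theta(y')\,dy'
=y+\int(y'-y)_+\,\varrho_\theta(y')\,dy' .
\]
Then $R_{yy}=\varrho_\theta$ and $R_\theta=i\varrho_\theta$. The first expression gives
the decay as $y\to-\infty$. The second gives the decay as $y\to+\infty$, and the equality
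$R(1,y)=R(0,y)$ for $y>0$. \qed

\sub{Upper Bounds.}
For the moment let $\psi$ be any function that is smooth up to the wall, vanishes on it,
and is zero outside. Let $f=1_{\Omega_t}\Sc\psi$, the derivatives being taken inside
$\Omega_t$. Constants $C$ may depend on $\psi$ and $T$, but not on $n$ or $j$.

Let $r(t,x)$ be the signed distance to $\partial\Omega_t$, positive inside. In a collar of
the wall it is smooth and $|\nabla r|=1$. Dividing $\psi$ by $r$, extending smoothly
across the wall and cutting off, we obtain
\[
\psi=\psi_{\rm in}+a\,r_+ .
\]
Here $a$ is smooth and supported in the collar, while $\psi_{\rm in}$ is smooth and
supported inside $\Omega_t$, away from the wall. On the wall $a=-\partial_\nu\psi$.

For $t_{j-1}\le t<t_j$ put $\theta=(t-t_{j-1})/\tau$ and $y=r/\sqrt\tau$, with $\theta=0$
at $t=T$. By the coarea formula, a bounded rapidly decreasing function of $y$ has norm
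$O(\tau^{1/4})$ in $L^2$ of the collar. If $\Phi_\theta=i\Phi_{yy}$, the terms of order
$1/\tau$ cancel in $\Sc(a\Phi)$, leaving
\begin{equation}\label{prof}
\Sc(a\Phi)=(\Sc a)\Phi+\tau^{-1/2}a_1\Phi_y,\qquad
a_1=(\partial_tr-i\Delta r)a-2i\nabla r\cdot\nabla a .
\end{equation}
Define $Z=\psi_{\rm in}+\sqrt\tau\,aR(\theta,y)$. Applying (\ref{prof}) with $\Phi=R$, and
inside $\Omega_t$ with $\Phi=y$, gives
\[
Z-\psi=\sqrt\tau\,a(R-y_+),\qquad
\Sc Z-f=\sqrt\tau\,(\Sc a)(R-y_+)+a_1(R_y-1_{y>0}).
\]
Therefore
\begin{equation}\label{Z}
\|Z-\psi\|\le C\tau^{3/4},\qquad\|\Sc Z\|\le\|f\|+C\tau^{1/4}.
\end{equation}

Write $Z_j=Z(t_j)$ and $Z_j^-=Z(t_j-0)$. By Lemma 3, $E_jZ_j^-=E_jZ_j$. By (\ref{Z}),
$Q_jZ_j$ and $Q_jZ_j^-$ have norm $O(\tau^{3/4})$. By Duhamel's formula, the vector
$\sigma_j=e^{-i\tau H}Z_{j-1}-Z_j^-$ obeys
\[
\|\sigma_j\|\le\tau\sup_t\|f\|+C\tau^{5/4}.
\]
Put $e_j=\phi_j-E_jZ_j$ and $q_j'=q_j-Q_jZ_j^-$. Then
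\[
e_j+q_j'=e^{-i\tau H}\big(e_{j-1}-Q_{j-1}Z_{j-1}\big)+\sigma_j .
\]
The two terms on the left are orthogonal, and so are the two terms in the bracket. Thus
the errors outside the wall add in quadrature. With
$D_j^2=\|e_j\|^2+\sum_{l\le j}\|q_l'\|^2$, Minkowski's inequality gives
\[
D_j\le\big(D_{j-1}^2+C\tau^{3/2}\big)^{1/2}+\|\sigma_j\| .
\]
By induction,
\begin{equation}\label{D}
D_j\le\|\phi_0-\psi(0)\|+T\sup_t\|f\|+C\sqrt{j+1}\,\tau^{3/4}+Cj\tau^{5/4}.
\end{equation}

\noindent{\it Proof of (b).} For the exact solution, $f=0$ and $\phi_0=\psi(0)$. So
$D_j\le C\sqrt{t_j}\,\tau^{1/4}$ for $j\ge1$. Together with (\ref{Z}) this bounds
$\|\phi_j-\psi(t_j)\|$. It also gives
\[
1-p_n\le2D_n^2+Cn\tau^{3/2}\le C\tau^{1/2}.
\]
For use below, put $\phi(t)=e^{-i(t-t_{j-1})H}\phi_{j-1}$ on $[t_{j-1},t_j)$. One more
application of Duhamel's formula gives, for $m\ge1$,
\begin{equation}\label{err}
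\|\phi(t)-\psi(t)\|\le C\sqrt{t_m}\,\tau^{1/4}\qquad(0\le t\le t_m).
\end{equation}

\noindent{\it Proof of (a).} By density and contractivity we may take $\psi_0$ in
$\mathcal D_0=H^2\cap H_0^1(\Omega_0)$. In the moving frame, $u=U^\dagger\psi$ solves
$i\dot u=G(t)u$ on $\Omega_0$. Here $G(t)$ is the transformed Dirichlet Hamiltonian plus a
symmetric operator of first order. It is self-adjoint on the fixed domain $\mathcal D_0$
and is $C^1$ in $t$ as a map $\mathcal D_0\to L^2$. For such a family Kato's
theorem$^{15}$ gives a solution
$u\in C^1([0,T];L^2)\cap C([0,T];\mathcal D_0)$. By uniqueness it is the solution of
Lemma 1.

Project $u$ onto finitely many Dirichlet eigenfunctions of $\Omega_0$, and smooth the
coefficients in time. This approximates $u$ in both of these spaces. For any
$\varepsilon>0$, transforming back gives a function $\psi'$ that is smooth up to the wall
and zero on it, with
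\[
\sup_t\|\psi'-\psi\|\le\varepsilon,\qquad\sup_t\|1_{\Omega_t}\Sc\psi'\|\le\varepsilon .
\]
Applying (\ref{Z}) and (\ref{D}) to $\psi'$ gives
$\limsup_n\max_j\|\phi_j-\psi(t_j)\|\le(2+T)\varepsilon$. This proves (a).

\sub{Lower Bound.}

\medskip\noindent{\it Proof of (c).} Let $\psi$ be the exact smooth solution. We test the
measured state against $\Gamma=aR_y(\theta,y)$. Between measurements
$d\la\Gamma,\phi\ra/dt=\la\Sc\Gamma,\phi\ra$. At a measurement the part of $\Gamma$ inside
the wall does not jump, by Lemma 3. Hence
\begin{equation}\label{sum}
\Sigma_m:=\sum_{j=1}^m\la\Gamma(t_j-0),q_j\ra
=\int_0^{t_m}\la\Sc\Gamma,\phi\ra\,dt-\Big[\la\Gamma,\phi\ra\Big]_0^{t_m}.
\end{equation}
Since $q_j=Q_jq_j$ and $\|Q_j\Gamma(t_j-0)\|\le C\tau^{1/4}$, the Schwarz inequality gives
\begin{equation}\label{CS}
|\Sigma_m|\le C\tau^{-1/4}(1-p_n)^{1/2}.
\end{equation}

Fix $t_*\in(0,T]$ and let $n\to\infty$ with $t_m\to t_*$. By (\ref{prof}),
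\[
\Sc\Gamma=(\Sc a)R_y+\tau^{-1/2}a_1R_{yy}.
\]
The second term has norm at most $C\tau^{-1/4}$. By (\ref{err}), its pairing with
$\phi-\psi$ contributes at most $Ct_m^{3/2}$ to (\ref{sum}). Its pairing with $\psi$ is
$O(\tau^{1/2})$, because $|\psi|\le C|r|$.

In the remaining terms of (\ref{sum}), $R_y\to1_{\Omega_t}$ in $L^2$ of the collar and
$\phi\to\psi$ in $L^2$, uniformly in $t$. These terms therefore converge to the integral
over $[0,t_*]$ of
\[
\la\Sc a,\psi\ra-\frac d{dt}\la a,\psi\ra
=i\int_{\Omega_t}\big(\overline{\Delta a}\,\psi-\bar a\,\Delta\psi\big)\,dx
=i\int_{\partial\Omega_t}|\partial_\nu\psi|^2\,dS .
\]
Here we used Green's formula, with $\psi=0$ and $a=-\partial_\nu\psi$ on the wall. Thus
\[
\liminf_{n\to\infty}|\Sigma_m|\ge
\int_0^{t_*}\!\!\int_{\partial\Omega_t}|\partial_\nu\psi|^2\,dS\,dt-Ct_*^{3/2},
\]
with $C$ independent of $t_*$. For small $t_*$ the integral is at least a positive
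constant times $t_*$, so the right side is positive. Now (\ref{CS}) proves (c). \qed

\head{\underline{Mathematical remarks}.}
The result of Ref.~3 is recovered as follows. Suppose the Heisenberg projector $E_H$ is
weakly analytic, with $H$ any self-adjoint operator. By uniform boundedness $E_H$ is
smooth in norm. Kato's equation$^{16}$ $\dot U=[\dot E_H,E_H]U$ then supplies a
norm-smooth $U$ with $E_H=UEU^\dagger$. Apply Theorem 1 to this $U$, with the identity as
Hamiltonian. The duration enters only through a phase, so the average in (\ref{main}) can
be dropped. Up to that phase, Eq.~(\ref{eq}) becomes $\dot u=E\dot U^\dagger UEu$, the
equation of Balachandran and Roy.

The proof in Ref.~8 starts from the averaged result of Ref.~7 and removes the exceptional
durations by an equicontinuity argument. Theorem 2 is consistent with the averaged
result, and shows that the removal is impossible in general. Theorem 3(a) with a wall at
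rest proves the pointwise formula directly for smooth bounded regions. The exponent in
Theorem 3(c) is the one suggested by the analogy$^{11}$ with an absorbing potential of
strength $1/\tau$, but our proof does not use that analogy.

\head{\underline{Conclusion}.}
A moving projector drags the state under hypotheses on the energy form alone, provided
the duration is averaged over an arbitrarily small range. Without the average, the same
hypotheses allow the system to escape with probability tending to one along a sequence
of ever more frequent measurements. For a particle watched between smooth moving walls
no average is needed, and for smooth solutions with nonzero initial slope at the wall
the escape probability is of order $n^{-1/2}$. We have not determined its leading
coefficient, nor whether convergence at every duration survives for rough walls or for
unequally spaced measurements.

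\head{\underline{References}}

\begin{enumerate}
\item B. Misra and E.C.G. Sudarshan, J. Math. Phys. \underline{18}, 756 (1977).
\item J. von Neumann, {\it Mathematical Foundations of Quantum Mechanics} (Princeton,
1955), Ch.~V; Y. Aharonov and M. Vardi, Phys. Rev. \underline{D21}, 2235 (1980).
\item A.P. Balachandran and S.M. Roy, Phys. Rev. Lett. \underline{84}, 4019 (2000);
preprint SU-4240-703, TIFR/TH/99-24.
\item T. M\"obus and M.M. Wolf, arXiv:1901.09393; N. Barankai and Z. Zimbor\'as,
arXiv:1811.02509.
\item S. Becker, N. Datta and R. Salzmann, arXiv:2010.04121; T. M\"obus and C. Rouz\'e,
arXiv:2111.13911.
\item A. del Campo, arXiv:2602.17786.
\item P. Exner and T. Ichinose, Ann. Henri Poincar\'e \underline{6}, 195 (2005);
arXiv:math-ph/0302060.
\item P. Exner and T. Ichinose, Ann. Henri Poincar\'e \underline{22}, 1669 (2021);
arXiv:2012.15061.
\item M. Matolcsi and R. Shvidkoy, Arch. Math. \underline{81}, 309 (2003).
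\item P. Facchi, S. Pascazio, A. Scardicchio and L.S. Schulman, arXiv:quant-ph/0101037.
\item J. Echanobe, A. del Campo and J.G. Muga, Phys. Rev. \underline{A77}, 032112 (2008);
J.J. Halliwell and J.M. Yearsley, arXiv:1006.4788.
\item J. Kisy\'nski, Studia Math. \underline{23}, 285 (1964); for a recent account see
A. Balmaseda, D. Lonigro and J.M. P\'erez-Pardo, arXiv:2112.11063.
\item R. Temam, {\it Navier--Stokes Equations} (North-Holland, 1977), Ch.~III, Lemma 1.2.
\item J. Feldman, Trans. Amer. Math. Soc. \underline{108}, 251 (1963); C.N. Friedman,
Indiana Univ. Math. J. \underline{21}, 1001 (1972).
\item T. Kato, J. Math. Soc. Japan \underline{5}, 208 (1953); M. Reed and B. Simon,
{\it Methods of Modern Mathematical Physics II} (Academic, 1975), Theorem X.70. For the
Schr\"odinger equation in moving domains see A. Duca and R. Joly, arXiv:2006.02082.
\item T. Kato, J. Phys. Soc. Japan \underline{5}, 435 (1950).
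\end{enumerate}

\end{document}
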